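\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\sym}{\mathrm{Sym}}

\begin{document}

\title[A short proof of higher order differentiability]{A short proof of higher order differentiability of operator functions in Schatten norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B49, 47B10, 47A55}
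\keywords{Operator functions, Schatten classes, divided differences}

\begin{abstract}
We give a short proof of the following results of Le Merdy and Skripka on functions of self-adjoint operators, where $1<p<\infty$:
\begin{enumerate}[(i)]
\item the functions with $n$ continuous Fr\'echet $\Sc^p$-derivatives at all bounded operators are exactly those of class $C^n$;
\item these derivatives also exist at unbounded operators when $f',\ldots,f^{(n)}$ are bounded and $f^{(n)}\in C_0(\R)$, or merely uniformly continuous;
\item boundedness and continuity of $f',\ldots,f^{(n)}$ alone give $n-1$ continuous Fr\'echet derivatives and an $n$th G\^ateaux derivative.
\end{enumerate}
Earlier proofs rest on the higher order estimate of Potapov, Skripka and Sukochev. Ours uses only the first order Lipschitz estimate of Potapov and Sukochev, from which the required multilinear bound follows by cutting the spectrum at a median. The rest is approximation by polynomials and extension from a dense subspace. We also recover the formulas for the derivatives and the companion theorem on Besov functions in $\Sc^q$, $1\le q<\infty$.
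\end{abstract}

\maketitle

\section{Introduction}

How much of the smoothness of a scalar function $f$ is inherited by the map $X\mapsto f(A+X)-f(A)$ on self-adjoint operators? The question goes back to Daletskii and Krein \cite{DK}, and the answer depends on the norm. Throughout, $p$ denotes an exponent with $1<p<\infty$, while $q$ may also equal $1$.

In the operator norm and the trace norm, $n$ continuous derivatives of $f$ are not enough, and the classical sufficient conditions involve Besov classes \cite{Peller} or Wiener classes \cite{ACDS}. The Schatten classes $\Sc^p$ behave better. Potapov and Sukochev \cite{PS} proved that Lipschitz functions are $\Sc^p$-Lipschitz. First order $\Sc^p$-differentiability was then treated in \cite{KPSS}, and higher order G\^ateaux $\Sc^2$-differentiability in \cite{CLSS}. Le Merdy and Skripka \cite{LMS} proved statements (i)--(iii) of the abstract for all $n$ and $p$, with $f^{(n)}\in C_0(\R)$ in (ii). Coine \cite{Coine} later allowed a discontinuous $f^{(n)}$ for G\^ateaux derivatives, and Le Merdy and McDonald \cite{LMM} showed that uniform continuity of $f^{(n)}$ is the exact condition in (ii).

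The proofs in \cite{LMS,Coine,LMM} depend on the theorem of Potapov, Skripka and Sukochev \cite{PSS} that the multiple operator integral with symbol $f^{[k]}$ maps $(\Sc^{kp})^k$ to $\Sc^p$. This is the key estimate in the solution of Koplienko's problem. Its proof, like the more recent one of Caspers and Reimann \cite{CR}, is a long decomposition into linear Schur multipliers. On top of it, \cite{LMS} uses integrals of several distinct operators, a second construction of such integrals, and perturbation formulas relating consecutive orders.

We prove the differentiability theorems of \cite{LMS}, with the formulas for the derivatives, using none of these tools (see Theorems \ref{thm:frechet}--\ref{thm:gateaux} and \ref{thm:besov}). Apart from textbook facts, our only input is the first order theorem of \cite{PS}, which is already needed to know that $f(A+X)-f(A)$ lies in $\Sc^p$.

The main observation is that differentiability only requires a bound from $(\Sc^p)^k$ to $\Sc^p$, and that for $k\ge2$ this bound has room to spare. Cut the spectrum at a point $c$ chosen to halve the mass of the first argument. The two diagonal blocks together then gain a factor $2^{-1/p}$, and every other term has order $k-1$. This proves the bound (Theorem \ref{thm:key}). Differentiability at bounded operators follows from the Weierstrass theorem, and the unbounded case follows by extension from a dense subspace. The method does not give the estimate of \cite{PSS} itself. Two supplements in \cite{LMS} that are phrased in $\Sc^{kp}$-norms, one of them the Taylor remainder bound, still use that estimate; see Remark \ref{rem:PSS}.

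Several ingredients are borrowed. Identity \eqref{eq:knot} is the knot insertion rule of spline theory. It is used for operator integrals in \cite{PSS,CR} and, with a fixed inserted node, in \cite{CSZ}. Cutting the spectrum according to the mass of the perturbation is an idea of Nazarov and Peller \cite{NP}. Polynomial approximation at bounded operators is developed systematically by Nikitopoulos \cite{N1,N2}. Compression to bounded spectral subspaces and testing on rank one projections appear in \cite{LMS}, and mollification in \cite{LMM}. Section \ref{s4} uses Bernstein's inequality in the manner of \cite{AP} and \cite[Section 2]{Kol}. We have not found the median argument, or a reduction of these theorems to \cite{PS}, in the literature.

We use the following notation. $\Hc\ne\{0\}$ is a separable Hilbert space, $\Sc^q_{sa}$ is the self-adjoint part of $\Sc^q$, and $A$ is a self-adjoint operator, possibly unbounded, with spectrum $\spec(A)$ and spectral measure $E_A$. For $m\in\N$ we put $P_m=E_A([-m,m])$ and let $A_m$ be the restriction of $A$ to $P_m\Hc$. We identify $\Sc^q(P_m\Hc)$ with $P_m\Sc^qP_m$; the union of these spaces is dense in $\Sc^q$. We use $\|XY\|_p\le\|X\|_p\|Y\|_p$ and, for mutually orthogonal projections $Q_i$, the pinching inequality
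\begin{equation}\label{eq:pinch}
\sum_i\|Q_iXQ_i\|_p^p=\Big\|\sum_iQ_iXQ_i\Big\|_p^p\le\|X\|_p^p .
\end{equation}
We write $\|g\|_J=\sup_J|g|$ for an interval $J$, and $C_b^n(\R)$ for the set of $f\in C^n(\R)$ with $f',\ldots,f^{(n)}$ bounded. For $f\in C^k(\R)$, the divided difference $f^{[k]}$ is the continuous symmetric function on $\R^{k+1}$ determined by $f^{[0]}=f$ and
\begin{equation}\label{eq:dd}
(y-x)f^{[k]}(x,y,\mu)=f^{[k-1]}(y,\mu)-f^{[k-1]}(x,\mu),\qquad\mu\in\R^{k-1}.
\end{equation}

\section{Multiple operator integration}\label{s2}

This section proves the estimate on which the paper depends. We use the integrals of \cite[Definition 3.1]{PSS}, as does \cite{LMS}, but only with all operators equal. We write $T^A$ for $T^{A,\ldots,A}$.

\begin{definition}
Let $\varphi\colon\R^{k+1}\to\C$ be continuous and $E_{l,r}=E_A([\frac lr,\frac{l+1}r))$. For $X_1,\ldots,X_k\in\Sc^p$, set
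\begin{equation}\label{eq:moi}
T^A_\varphi(X_1,\ldots,X_k)=\lim_{r\to\infty}\lim_{N\to\infty}\sum_{|l_j|\le N}
\varphi\Big(\frac{l_0}r,\ldots,\frac{l_k}r\Big)E_{l_0,r}X_1E_{l_1,r}\cdots X_kE_{l_k,r},
\end{equation}
provided that the limits exist in $\Sc^p$ and define bounded $k$-linear maps.
\end{definition}

If $A$ has finite spectrum and $E_\lambda=E_A(\{\lambda\})$, this is the finite sum
\begin{equation}\label{eq:finite}
T^A_\varphi(X_1,\ldots,X_k)=\sum_{\lambda_0,\ldots,\lambda_k\in\spec(A)}
\varphi(\lambda_0,\ldots,\lambda_k)E_{\lambda_0}X_1E_{\lambda_1}\cdots X_kE_{\lambda_k}.
\end{equation}
We write $\|T^A_\varphi\|$ for the norm as a map from $(\Sc^p)^k$ to $\Sc^p$.

\begin{theorem}[{\cite[Theorems 1 and 7]{PS}}]\label{thm:PS}
There is a constant $c_p$, depending only on $p$, such that for every $h\colon\R\to\C$ with Lipschitz constant $L$ the following hold.
\begin{enumerate}[\rm(a)]
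\item $\|h(A+X)-h(A)\|_p\le c_pL\|X\|_p$ for all $A=A^*$ and $X\in\Sc^p_{sa}$.
\item If $A$ has finite spectrum, then the map
\[
M_h(X)=\sum_{\lambda\ne\mu}\frac{h(\lambda)-h(\mu)}{\lambda-\mu}E_\lambda XE_\mu
\]
has norm at most $c_pL$ on $\Sc^p$.
\end{enumerate}
\end{theorem}

Only the Lipschitz constant on a closed interval containing the spectra matters here, since $h$ can be made constant on each side of that interval.

\begin{theorem}\label{thm:key}
For each $k\in\N$ there is a constant $C_k$, depending only on $p$ and $k$, such that
\[
\|T^A_{f^{[k]}}\|\le C_k\|f^{(k)}\|_J
\]
whenever $f\in C^k(\R)$ and $A$ has finite spectrum contained in a compact interval $J$.
\end{theorem}

\begin{proof}
For $k=1$ we have $T^A_{f^{[1]}}(X)=M_f(X)+f'(A)\sum_\lambda E_\lambda XE_\lambda$, so $C_1=c_p+1$ works. Let $k\ge2$, assume the result for $k-1$, and define $C_k$ by
\begin{equation}\label{eq:Ck}
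(1-2^{-1/p})\,C_k=(4c_p+3)\,C_{k-1}.
\end{equation}
We argue by a second induction, on the number of points of $\spec(A)$, for all Hilbert spaces at once. Write $T=T^A_{f^{[k]}}$, and normalize so that $\|f^{(k)}\|_J\le1$ and $\|X_j\|_p=1$ for all $j$.

\smallskip
\emph{The cut.} Let $c$ be the least point of $\spec(A)$ for which $P=E_A((-\infty,c])$ satisfies $\|PX_1P\|_p^p\ge\frac12$. Put
\[
P_-=E_A((-\infty,c)),\qquad P_+=E_A((c,\infty)),\qquad X_j^\pm=P_\pm X_jP_\pm .
\]
Then $\|X_1^-\|_p^p\le\frac12$ by minimality of $c$, and $\|X_1^+\|_p^p\le\frac12$ by \eqref{eq:pinch}.

A tuple $(\lambda_0,\ldots,\lambda_k)$ in \eqref{eq:finite} either stays strictly on one side of $c$, or starts at $c$, or starts strictly on one side and first leaves that side at some index $j\ge1$. Accordingly,
\begin{equation}\label{eq:split}
T(X_1,\ldots,X_k)=G_-+G_++R_0+\sum_\pm\sum_{j=1}^kR_j^\pm,
\end{equation}
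where
\begin{align*}
G_\pm&=T(X_1^\pm,\ldots,X_k^\pm),\qquad R_0=T(E_cX_1,X_2,\ldots,X_k),\\
R_j^\pm&=T\big(X_1^\pm,\ldots,X_{j-1}^\pm,\,P_\pm X_j(I-P_\pm),\,X_{j+1},\ldots,X_k\big).
\end{align*}

\smallskip
\emph{The diagonal blocks.} If $P_\pm=0$, then $G_\pm=0$; this covers the case of a one-point spectrum. Otherwise $G_\pm$ is the sum \eqref{eq:finite} for the restriction of $A$ to $P_\pm\Hc$, whose spectrum has fewer points. Since $G_\pm=P_\pm G_\pm P_\pm$, the second induction hypothesis and \eqref{eq:pinch} give
\begin{equation}\label{eq:diag}
\|G_-+G_+\|_p^p=\sum_\pm\|G_\pm\|_p^p
\le C_k^p\sum_\pm\|X_1^\pm\|_p^p\,\|X_2^\pm\|_p^p\le\tfrac12C_k^p .
\end{equation}
The last inequality is where the presence of a second argument $X_2$ is used.

\smallskip
\emph{The other terms.} Let
\[
g(x)=f^{[1]}(c,x)=\int_0^1f'(c+t(x-c))\,dt .
\]
Then $g\in C^{k-1}(\R)$, $\|g^{(k-1)}\|_J\le1/k$, and $g^{[k-1]}=f^{[k]}(c,\cdot)$. Thus $S=T^A_{g^{[k-1]}}$ has norm at most $C_{k-1}/k$. In particular, $R_0=E_cX_1S(X_2,\ldots,X_k)$ satisfies $\|R_0\|_p\le C_{k-1}/k$.

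Now fix $j$ and a sign, and put $Y=P_\pm X_j(I-P_\pm)$. In the sum for $R_j^\pm$, write $x=\lambda_{j-1}$ and $y=\lambda_j$, and let $\mu$ list the other $k-1$ nodes. Only terms with $x\ne y$ occur, and
\begin{equation}\label{eq:knot}
f^{[k]}(x,y,\mu)=\theta\,g^{[k-1]}(y,\mu)+(1-\theta)\,g^{[k-1]}(x,\mu),
\qquad\theta=\frac{y-c}{y-x}.
\end{equation}
Indeed, after multiplication by $y-x$, both sides equal $f^{[k-1]}(y,\mu)-f^{[k-1]}(x,\mu)$ by \eqref{eq:dd}.

For the minus sign we have $x<c\le y$, and we take $h(t)=\max(t-c,0)$. For the plus sign we have $x>c\ge y$, and we take $h(t)=\min(t-c,0)$. In both cases $h$ is $1$-Lipschitz and $\theta=(h(y)-h(x))/(y-x)$. Hence the weights $\theta$ and $1-\theta$ simply replace $Y$ by
\[
U=M_h(Y)\quad\text{and}\quad V=Y-U,\qquad\text{where }\|U\|_p\le c_p,\quad\|V\|_p\le c_p+1 .
\]
Apart from these weights, the first term of \eqref{eq:knot} does not depend on $x$ and the second does not depend on $y$. Summing over the missing variable gives
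\begin{align*}
R_j^\pm={}&S(X_1^\pm,\ldots,X_{j-2}^\pm,\,X_{j-1}^\pm U,\,X_{j+1},\ldots,X_k)\\
&+S(X_1^\pm,\ldots,X_{j-1}^\pm,\,VX_{j+1},\,X_{j+2},\ldots,X_k).
\end{align*}
For $j=1$ the first summand means $U\,S(X_2,\ldots,X_k)$, and for $j=k$ the second means $S(X_1^\pm,\ldots,X_{k-1}^\pm)\,V$. Therefore $\|R_j^\pm\|_p\le(2c_p+1)C_{k-1}/k$.

Inserting these bounds and \eqref{eq:diag} in \eqref{eq:split}, and using \eqref{eq:Ck}, we get
\[
\|T(X_1,\ldots,X_k)\|_p\le2^{-1/p}C_k+\frac{1+2k(2c_p+1)}{k}\,C_{k-1}\le C_k .\qedhere
\]
\end{proof}

The passage to arbitrary spectrum is routine.

\begin{proposition}\label{prop:moi}
Let $f\in C^k(\R)$, and let $J$ be a closed interval containing $\spec(A)+[-1,1]$ on which $f^{(k)}$ is bounded. Then $T^A_{f^{[k]}}$ exists, and $\|T^A_{f^{[k]}}\|\le C_k\|f^{(k)}\|_J$. It agrees with $T^{A_m}_{f^{[k]}}$ on arguments from $P_m\Sc^pP_m$. If $A$ is bounded and $f(x)=x^d$, then
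\begin{equation}\label{eq:monomial}
T^A_{f^{[k]}}(X_1,\ldots,X_k)=\sum_{d_0+\cdots+d_k=d-k}A^{d_0}X_1A^{d_1}\cdots X_kA^{d_k}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Q=\sum_{|l|\le N}E_{l,r}$, and regard $B=\sum_{|l|\le N}\frac lrE_{l,r}$ as an operator on $Q\Hc$. It has finite spectrum in $J$, and the finite sum in \eqref{eq:moi} equals $T^B_{f^{[k]}}(QX_1Q,\ldots,QX_kQ)$. By Theorem \ref{thm:key}, all these sums have norm at most $C_k\|f^{(k)}\|_J$ as multilinear maps.

It therefore suffices to prove convergence for arguments in $P_m\Sc^pP_m$. For such arguments the sums for $A$ and $A_m$ coincide, so we may assume that $A$ is bounded and $J$ is compact. By the uniform bound and the Weierstrass theorem, we may further assume that $f(x)=x^d$. Then $f^{[k]}(\lambda_0,\ldots,\lambda_k)=\sum_{d_0+\cdots+d_k=d-k}\lambda_0^{d_0}\cdots\lambda_k^{d_k}$. For large $N$ we have $Q=I$ and $\|B-A\|\le1/r$, and the sum is the right side of \eqref{eq:monomial} with $B$ in place of $A$. Let $r\to\infty$.
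\end{proof}

\section{Differentiability in $\Sc^p$, $1<p<\infty$}\label{s3}

Suppose that $f$ is Lipschitz, or that $f$ is locally Lipschitz and $A$ is bounded. By Theorem \ref{thm:PS}(a),
\[
\psi_{A,f}\colon\Sc^p_{sa}\to\Sc^p,\qquad\psi_{A,f}(X)=f(A+X)-f(A),
\]
is well defined and continuous. The following notions are those of \cite[Section 3]{LMS}.

\begin{definition}
We call $f$ \emph{$n$ times continuously Fr\'echet $\Sc^p$-differentiable at $A$} if $\psi_{A,f}$ has $n$ Fr\'echet derivatives near $0$ and the last one is continuous at $0$. The complex multilinear extension of $D^k\psi_{A,f}(0)$ to $(\Sc^p)^k$ is denoted by $D_p^kf(A)$.

We call $f$ \emph{$n$ times G\^ateaux $\Sc^p$-differentiable at $A$} if $t\mapsto\psi_{A,f}(tX)$ is $n$ times differentiable at $0$ for each $X\in\Sc^p_{sa}$ and, for $k\le n$, its $k$th derivative $D^k_{G,p}f(A)(X)$ at $0$ is a bounded $k$-homogeneous function of $X$.
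\end{definition}

Since $\psi_{A,f}(X+Y)=\psi_{A,f}(X)+\psi_{A+X,f}(Y)$, the derivatives of $\psi_{A,f}$ at $X$ are those of $\psi_{A+X,f}$ at $0$. With $\sym_k$ the symmetric group, put
\[
\Delta^k_f(A)(X_1,\ldots,X_k)=\sum_{\sigma\in\sym_k}T^A_{f^{[k]}}(X_{\sigma(1)},\ldots,X_{\sigma(k)}).
\]
This is linear in $f$, and for $J$ as in Proposition \ref{prop:moi},
\begin{equation}\label{eq:Delta}
\|\Delta_f^k(A)\|\le k!\,C_k\|f^{(k)}\|_J .
\end{equation}

The next three theorems, in which $n\in\N$ is arbitrary, contain \cite[Theorems 3.3, 3.4, 3.6 and 3.7]{LMS}.

\begin{theorem}\label{thm:frechet}
Let $f\in C^n_b(\R)$ with $f^{(n)}$ uniformly continuous; for instance, let $f^{(n)}\in C_0(\R)$ or $f\in C_b^{n+1}(\R)$. Then at every $A=A^*$ the function $f$ is $n$ times continuously Fr\'echet $\Sc^p$-differentiable, and
\begin{equation}\label{eq:formula}
D_p^kf(A)=\Delta^k_f(A)
\end{equation}
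for $k=1,\ldots,n$.
\end{theorem}

\begin{theorem}\label{thm:bounded}
A locally Lipschitz function $f$ belongs to $C^n(\R)$ if and only if it is $n$ times continuously Fr\'echet $\Sc^p$-differentiable at every bounded $A=A^*$. In that case \eqref{eq:formula} holds for all such $A$ and $k=1,\ldots,n$.
\end{theorem}

\begin{theorem}\label{thm:gateaux}
Let $f\in C_b^n(\R)$ and $A=A^*$. Then $f$ is $n-1$ times continuously Fr\'echet $\Sc^p$-differentiable at $A$, and \eqref{eq:formula} holds for $1\le k\le n-1$. For $X_1,\ldots,X_{n-1}\in\Sc^p$ and $X_n\in\Sc^p_{sa}$ we have, in $\Sc^p$,
\begin{equation}\label{eq:direction}
\lim_{t\to0}\frac{D_p^{n-1}f(A+tX_n)-D_p^{n-1}f(A)}{t}(X_1,\ldots,X_{n-1})=\Delta_f^n(A)(X_1,\ldots,X_n),
\end{equation}
where $D_p^0f=f$. In particular, $f$ is $n$ times G\^ateaux $\Sc^p$-differentiable at $A$, and $D^n_{G,p}f(A)(X)=n!\,T^A_{f^{[n]}}(X,\ldots,X)$.
\end{theorem}

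We begin with bounded operators. We use the standard \emph{limit theorem} of differential calculus \cite[(8.6.3)]{Dieu}: if $C^n$ maps between Banach spaces converge pointwise, and their derivatives of orders $1,\ldots,n$ converge uniformly on bounded sets, then the limit is $C^n$ and its derivatives are the limits of the derivatives.

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $A$ be bounded and $f\in C^n(\R)$. We claim that $\psi_{A,f}$ is $C^n$ and
\begin{equation}\label{eq:global}
D^k\psi_{A,f}(X)=\Delta_f^k(A+X),\qquad X\in\Sc^p_{sa},\quad1\le k\le n .
\end{equation}
If $f(x)=x^d$, then expanding $(A+X+Y)^d$ in $Y$ and using \eqref{eq:monomial} gives
\[
\psi_{A,f}(X+Y)-\psi_{A,f}(X)=\sum_{k=1}^dT^{A+X}_{f^{[k]}}(Y,\ldots,Y).
\]
So the claim holds for polynomials. In general, choose polynomials $f_i$ with $f_i^{(k)}\to f^{(k)}$ locally uniformly for $k\le n$. As $X$ ranges over a bounded set, $\spec(A+X)$ stays in a compact interval. Theorem \ref{thm:PS}(a) and \eqref{eq:Delta}, applied to $f-f_i$, show that
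\begin{equation}\label{eq:conv}
\psi_{A,f_i}(X)\to\psi_{A,f}(X),\qquad\Delta^k_{f_i}(A+X)\to\Delta_f^k(A+X)\quad(1\le k\le n),
\end{equation}
uniformly on bounded sets. The limit theorem proves the claim.

Conversely, if $Q$ is a rank one projection, then $\psi_{\lambda I,f}(tQ)=(f(\lambda+t)-f(\lambda))Q$. The differentiability assumption at $\lambda I$ thus implies that $f^{(n)}$ exists near $\lambda$ and is continuous at $\lambda$. Since $\lambda\in\R$ is arbitrary, $f\in C^n(\R)$.
\end{proof}

Unbounded operators are handled by a lemma of differential calculus.

\begin{lemma}\label{lem:dense}
Let $\psi\colon\Ec\to\Fc$ be a continuous map between real Banach spaces, and let $\Ec_1\subset\Ec_2\subset\cdots$ be closed subspaces of $\Ec$ with dense union $\Ec_\infty$. Suppose that the restrictions $\psi|_{\Ec_m}$ are $C^n$, with derivatives of orders $1,\ldots,n$ bounded by a single constant $M$. For $x\in\Ec_\infty$, let $L_k(x)$ be the bounded $k$-linear map on $\Ec^k$ that extends $D^k(\psi|_{\Ec_m})(x)$ for all large $m$.

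Then $\psi$ is $C^{n-1}$, its $k$th derivative equals $L_k$ on $\Ec_\infty$ for $1\le k\le n-1$, and for all $y_1,\ldots,y_n\in\Ec$,
\begin{equation}\label{eq:dense}
\lim_{t\to0}\frac{D^{n-1}\psi(ty_n)-D^{n-1}\psi(0)}{t}(y_1,\ldots,y_{n-1})=L_n(0)(y_1,\ldots,y_n).
\end{equation}
\end{lemma}

\begin{proof}
Put $L_0=\psi$. If $0\le k<n$ and $x,h,y_1,\ldots,y_k\in\Ec_\infty$, then all these vectors lie in one $\Ec_m$, so
\begin{equation}\label{eq:ftc}
\big(L_k(x+h)-L_k(x)\big)(y_1,\ldots,y_k)=\int_0^1L_{k+1}(x+th)(y_1,\ldots,y_k,h)\,dt .
\end{equation}
Hence $L_0,\ldots,L_{n-1}$ are $M$-Lipschitz on $\Ec_\infty$ and extend to $M$-Lipschitz maps on $\Ec$. The extension of $L_0$ is $\psi$. For $k\le n-2$, identity \eqref{eq:ftc} extends by continuity to all vectors of $\Ec$, and gives
\[
\|L_k(x+h)-L_k(x)-L_{k+1}(x)(\cdot,h)\|\le M\|h\|^2 .
\]
Thus $D^k\psi=L_k$ for $k\le n-1$.

Since $L_{n-1}$ is Lipschitz, the difference quotients in \eqref{eq:dense} are Lipschitz in $(y_1,\ldots,y_n)$ on bounded sets, uniformly in $t$. They converge to $L_n(0)$ on $\Ec_\infty^n$, and therefore on $\Ec^n$.
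\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gateaux}]
Take $\psi=\psi_{A,f}$, $\Ec=\Sc^p_{sa}$ and $\Ec_m=P_m\Sc^p_{sa}P_m$. If $X\in\Ec_m$, then $P_m\Hc$ reduces both $A$ and $A+X$, and these operators agree on its orthogonal complement. So $\psi|_{\Ec_m}=\psi_{A_m,f}$, where $A_m$ is bounded. By \eqref{eq:global} and \eqref{eq:Delta}, this restriction is $C^n$, and its $k$th derivative is bounded by $k!\,C_k\|f^{(k)}\|_\infty$ for $1\le k\le n$.

Lemma \ref{lem:dense} therefore applies. By Proposition \ref{prop:moi}, $L_k(0)$ and $\Delta_f^k(A)$ agree on $\Ec_\infty^k$, hence on $\Ec^k$. As $A$ is arbitrary, this gives the Fr\'echet assertions and \eqref{eq:direction}. Taking $X_1=\cdots=X_n=X$ gives the G\^ateaux derivative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frechet}]
Let $f_i=f*\rho_i$, where $(\rho_i)$ is a standard sequence of smooth compactly supported mollifiers. Then $f_i\in C_b^{n+1}(\R)$. By Theorem \ref{thm:gateaux} at order $n+1$, the map $\psi_{A,f_i}$ is $C^n$ and satisfies \eqref{eq:global}. Since $f',\ldots,f^{(n)}$ are uniformly continuous, $f_i^{(k)}\to f^{(k)}$ uniformly on $\R$ for $1\le k\le n$. Theorem \ref{thm:PS}(a) and \eqref{eq:Delta} with $J=\R$ again give \eqref{eq:conv}, uniformly on bounded sets, and the limit theorem completes the proof.
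\end{proof}

\begin{remark}\label{rem:PSS}
Two supplements in \cite{LMS}, namely Remark 3.5 and Theorem 3.8 there, measure the perturbations in $\Sc^{kp}$-norms. We do not claim them independently of the bound
\[
\|T^A_{f^{[k]}}(X_1,\ldots,X_k)\|_p\le c_{p,k}\|f^{(k)}\|_\infty\|X_1\|_{kp}\cdots\|X_k\|_{kp}
\]
of \cite[Theorem 5.3 and Remark 5.4]{PSS}. Given this bound, both follow from the theorems above. For $f$ and $f_i$ as in the last proof and $k\le n$, the mean value inequality shows that $D^k_pf(A+X)-D^k_pf(A)$ has norm at most
\[
\mathrm{const}\,\big(\|(f-f_i)^{(k)}\|_\infty+\|f_i^{(k+1)}\|_\infty\|X\|_{(k+1)p}\big)
\]
from $(\Sc^{kp})^k$ to $\Sc^p$. This inequality and its integral along $tX$, $0\le t\le1$, give the first supplement. For $f\in C_b^n(\R)$ and $X\in\Sc^p_{sa}$, Taylor's inequality for $t\mapsto\psi_{A,f}(tX)$ bounds the $\Sc^p$-norm of the $n$th remainder by $c_{p,n}\|f^{(n)}\|_\infty\|X\|_{np}^n$. This extends to $X\in\Sc^{np}_{sa}$ because the remainder is $\Sc^{np}$-continuous and $\|\cdot\|_p$ is lower semicontinuous. That is the second supplement.
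\end{remark}

\section{Differentiability in $\Sc^q$, $1\le q<\infty$}\label{s4}

Lemma \ref{lem:dense} also yields the companion result \cite[Theorem 4.1]{LMS}, which includes the trace class. Fix a Schwartz function $w$ such that $\widehat w$ is supported in $\{\frac12\le|\xi|\le2\}$ and $\sum_{j\in\Z}\widehat w(2^{-j}\xi)=1$ for $\xi\ne0$. Put $w_j(x)=2^jw(2^jx)$. The Besov class $B^n_{\infty1}(\R)$ consists of the $f\in C^n(\R)$ with $f^{(n)}$ bounded and $\sum_j2^{nj}\|f*w_j\|_\infty<\infty$.

\begin{theorem}\label{thm:besov}
Let $1\le q<\infty$ and $f\in B^1_{\infty1}(\R)\cap B^n_{\infty1}(\R)$. Then at every $A=A^*$ the function $f$ is $n$ times continuously Fr\'echet $\Sc^q$-differentiable, and $D_q^kf(A)=\Delta^k_f(A)$ for $k=1,\ldots,n$. For $q=1$, the operator integrals are computed in $\Sc^2$.
\end{theorem}

We use Bernstein's inequality: an entire function $g$ of exponential type at most $\tau$ that is bounded on $\R$ satisfies $\|g'\|_\infty\le\tau\|g\|_\infty$.

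\begin{lemma}\label{lem:bernstein}
For such a function $g$ and every $A=A^*$, the map $\psi_{A,g}$ is $C^\infty$ from $\Sc^1_{sa}$ to $\Sc^1$, and $\|D^k\psi_{A,g}(X)\|\le2\tau^k\|g\|_\infty$ for all $k\ge1$ and $X\in\Sc^1_{sa}$.
\end{lemma}

\begin{proof}
We have $|g^{(d)}(0)|\le\tau^d\|g\|_\infty$. So the power series of $g$ defines an entire map $B\mapsto g(B)$ on the bounded operators, with $\|g(B)\|\le\|g\|_\infty e^{\tau\|B\|}$. For bounded $A$ it also shows that $\psi_{A,g}$ is entire from $\Sc^1$ to $\Sc^1$.

Let $B,Y_1,\ldots,Y_k$ be bounded and self-adjoint, and let $u,v$ be unit vectors. The function $z\mapsto\langle g(B+\sum_jz_jY_j)u,v\rangle$ has exponential type at most $\tau\|Y_j\|$ in $z_j$ and is bounded by $\|g\|_\infty$ on $\R^k$. Bernstein's inequality in each variable gives
\[
\|D^kg(B)(Y_1,\ldots,Y_k)\|\le\tau^k\|g\|_\infty\|Y_1\|\cdots\|Y_k\| .
\]
For $Y_1\in\Sc^1$ and bounded $Z$ we also have
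\[
\tr\big(Z\,D^kg(B)(Y_1,Y_2,\ldots,Y_k)\big)=\tr\big(Y_1\,D^kg(B)(Z,Y_2,\ldots,Y_k)\big).
\]
For $k=1$ this is cyclicity of the trace, applied to each term of the series, and the general case follows by differentiating in $B$. Splitting $Z$ into real and imaginary parts proves the lemma for bounded $A$.

For general $A$, the bounds thus hold on each $\Ec_m=P_m\Sc^1_{sa}P_m$. In particular, the restriction of $\psi_{A,g}$ to $\Ec_\infty$ has a Lipschitz extension $\Sc^1_{sa}\to\Sc^1$. This extension equals $\psi_{A,g}$, since both maps are continuous into $\Sc^2$. Now apply Lemma \ref{lem:dense} with $n$ arbitrarily large. The bounds pass from $\Ec_\infty$ to $\Sc^1_{sa}$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:besov}]
The function $g_j=f*w_j$ has exponential type at most $2^{j+1}$, and $\sum_j2^{kj}\|g_j\|_\infty<\infty$ for $1\le k\le n$. By Bernstein's inequality, $\sum_jg_j^{(k)}$ converges uniformly for these $k$. The bounded function $f'-\sum_jg_j'$ has Fourier transform supported in $\{0\}$, so it is a constant $a$. Hence $f\in C^n_b(\R)$ and $f^{(n)}$ is uniformly continuous, and Theorem \ref{thm:frechet} settles the case $q>1$.

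For $X\in\Sc^1_{sa}$, Theorem \ref{thm:PS}(a) gives $\psi_{A,f}(X)=aX+\sum_j\psi_{A,g_j}(X)$ in $\Sc^2$. By Lemma \ref{lem:bernstein}, this series and its derivatives up to order $n$ converge in the trace norm, uniformly on bounded sets. So $\psi_{A,f}$ is $C^n$ from $\Sc^1_{sa}$ to $\Sc^1$. Since $\Sc^1$ embeds continuously in $\Sc^2$, its derivatives are the restrictions of those given by \eqref{eq:formula} for $p=2$.
\end{proof}

\end{document}
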